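\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[A Gaussian barrier for asymmetric nonlocal operators]{A Gaussian barrier and the limit of the principal eigenvalue of asymmetric nonlocal diffusion operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c\in\R$ and let $J$ be a continuous probability density with $J(0)>0$, possibly asymmetric and heavy-tailed. Du, Fang and Ni showed that the principal eigenvalue of
\[
\mathcal L^{J,c}_{(-l,l)}[\phi](x):=\int_{-l}^lJ(x-y)\phi(y)\,dy+c\phi'(x)
\]
satisfies
\[
\lim_{l\to\infty}\lambda_p(\mathcal L^{J,c}_{(-l,l)})=\inf_{\nu\in\R}\Big[\int_\R J(x)e^{-\nu x}\,dx+c\nu\Big].
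\]
We give a one-page proof, which starts from the definition of $\lambda_p$ and rests on an exact identity for the function $e^{-\epsilon x^2}-\kappa$. All values of $c$ and all such kernels are treated together. The same function also gives a short proof of their theorem on the spreading speeds of the nonlocal KPP equation.
\end{abstract}

\maketitle

\section{Introduction}

The equation $U_t=dU_{xx}+f(U)$ of Fisher \cite{fisher} and Kolmogorov, Petrovski\u{\i} and Piskunov \cite{kpp} is the basic model of a biological invasion. Aronson and Weinberger \cite{AW} proved that it makes a localized population expand at the speed $2\sqrt{df'(0)}$ when $f$ is of KPP type. By this we mean
\[
{\bf (f_{KPP})}:\quad
\begin{cases}
f\in C^1([0,\infty)),\quad f(0)=f(1)=0,\quad f'(1)<0<f'(0),\\
f>0\mbox{ on }(0,1),\quad f<0\mbox{ on }(1,\infty),\quad f(u)/u\mbox{ decreases on }(0,\infty).
\end{cases}
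\]
When individuals can jump over long distances, one studies instead
\begin{equation}\label{cau}
\begin{cases}
u_t=d\,(J*u-u)+f(u), & t>0,\ x\in\R,\\
u(0,x)=u_0(x), & x\in\R.
\end{cases}
\end{equation}
Here $d>0$, the symbol $*$ denotes convolution in $x$, and $u_0\geq0$ is continuous, compactly supported and not identically zero. Our only hypothesis on the kernel is
\[
{\bf (J)}:\quad J\in C(\R)\cap L^\infty(\R),\qquad J\geq0,\qquad J(0)>0,\qquad\int_\R J(x)\,dx=1.
\]

An asymmetric kernel produces different speeds in the two directions. To describe them, put
\[
A(\nu):=d\int_\R J(x)e^{-\nu x}\,dx-d+f'(0)\in(-\infty,\infty],
\]
\begin{equation}\label{speeds}
c_*^-:=\sup_{\nu>0}\frac{A(\nu)}{-\nu},\qquad c_*^+:=\inf_{\nu<0}\frac{A(\nu)}{-\nu}.
\end{equation}
Thus $c_*^-=-\infty$ (resp.\ $c_*^+=\infty$) exactly when the left (resp.\ right) tail of $J$ has no finite exponential moment. For thin-tailed kernels, the role of these numbers as spreading speeds was studied in \cite{wein,LPL,xu}. The following statement, under ${\bf (J)}$ alone, is due to Du, Fang and Ni.

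\begin{theorem}[{\cite[Theorem 1.1]{DFN}}]\label{th-spread}
Under ${\bf (J)}$ and ${\bf (f_{KPP})}$, the solution of \eqref{cau} satisfies
\[
\lim_{t\to\infty}u(t,x)=
\begin{cases}
1 & \mbox{uniformly for } a_1t\leq x\leq b_1t, \mbox{ if } c_*^-<a_1\leq b_1<c_*^+,\\
0 & \mbox{uniformly for } x\leq a_2t, \mbox{ if } -\infty<a_2<c_*^-,\\
0 & \mbox{uniformly for } x\geq b_2t, \mbox{ if } c_*^+<b_2<\infty.
\end{cases}
\]
\end{theorem}

Their method is spectral. Linearizing \eqref{cau} at $0$ in a frame moving with speed $c$, and restricting to a bounded open interval $\Omega$, leads to the operator
\[
\mathcal L^c_\Omega[\phi](x):=d\int_\Omega J(x-y)\phi(y)\,dy-d\phi(x)+c\phi'(x)+f'(0)\phi(x).
\]
Let $X_\Omega$ be the set of all $\phi\in C(\overline\Omega)$ that are positive in $\Omega$ and, if $c\neq0$, belong to $C^1(\Omega)$. (For $c=0$ the derivative term is absent.) As in \cite{DFN}, the principal eigenvalue of such an operator $\mathcal L$ is defined by
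\begin{equation}\label{def}
\lambda_p(\mathcal L):=\inf\big\{\mu\in\R:\ \mathcal L[\phi]\leq\mu\phi\mbox{ in }\Omega\mbox{ for some }\phi\in X_\Omega\big\}.
\end{equation}
This number is an eigenvalue with a positive eigenfunction \cite{CH,LCW}, but we shall not need that fact.\footnote{For $c=0$ one may also ask in \eqref{def} that $\phi$ be positive on $\overline\Omega$, or differentiable. Our proof covers these conventions too: the upper bound uses only exponentials, and the lower bound applies to every $\phi\in X_\Omega$.} The main theorem of \cite{DFN}, for which we give a new proof, reads as follows.

\begin{theorem}[{\cite[Theorem 1.2]{DFN}}]\label{th-main}
If ${\bf (J)}$ holds and $c\in\R$, then
\[
\lim_{l\to\infty}\lambda_p(\mathcal L^c_{(-l,l)})=\inf_{\nu\in\R}\Big\{d\int_\R J(x)e^{-\nu x}\,dx-d+c\nu+f'(0)\Big\}.
\]
\end{theorem}

It is convenient to remove the constants by writing
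\[
\mathcal L^{J,c}_\Omega[\phi](x):=\int_\Omega J(x-y)\phi(y)\,dy+c\phi'(x),\qquad H(\nu):=\int_\R J(x)e^{-\nu x}\,dx+c\nu.
\]
By \eqref{def} we have $\lambda_p(\mathcal L^c_\Omega)=d\,\lambda_p(\mathcal L^{J,c/d}_\Omega)-d+f'(0)$. So Theorem \ref{th-main} amounts to the assertion that, for every $c\in\R$,
\begin{equation}\label{limit}
\lim_{l\to\infty}\lambda_p(\mathcal L^{J,c}_{(-l,l)})=\inf_{\nu\in\R}H(\nu).
\end{equation}

The difficulty in \eqref{limit} is the lower bound. The proof in \cite{DFN} truncates $J$, locates the minimizer of $H$, and inserts a piecewise defined test function into a sup-inf formula from \cite{CH,LCW}. The test function is checked in six regions when $c=0$. When $c\neq0$ it is checked in ten, after the sup-inf formula has been extended to piecewise $C^1$ functions. Two later papers generalize the case $c\neq0$. Tong and Zhou \cite{TZ} treat heterogeneous media by means of a Harnack inequality, homogenization and cut-off approximation. Wu, Fang, Li and Ni \cite{WFLN} treat time-periodic systems, for which they develop a spectral theory of the Poincar\'e map.

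There is also a classical source of lower solutions for convolution operators, namely an exponential times one arch of a cosine; see Diekmann \cite{diek}, and Jin and Zhou \cite{JZ} for a recent use with asymmetric kernels. In that construction one truncates the kernel, matches the exponent with the speed so that a sine term cancels, and then sends both the wavelength and the truncation to infinity.

Our starting point is that a Gaussian $g(x)=e^{-\epsilon x^2}$ satisfies the exact identity
\[
J*g(x)+cg'(x)=H_\epsilon(-2\epsilon x)\,g(x),\quad\mbox{where}\quad H_\epsilon(\nu):=\int_\R J(z)e^{-\nu z-\epsilon z^2}\,dz+c\nu.
\]
The tails of $J$ are damped automatically, so no truncation is needed. The argument $-2\epsilon x$ runs through all of $\R$, so no exponent has to be selected. Finally, $H_\epsilon$ is large at infinity, and this lets us subtract a small constant from $g$ to obtain a lower solution which is positive only on a bounded interval. The proof then needs no eigenfunction, sup-inf formula or boundary condition.

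The ingredients have precedents. A Gaussian minus a constant is the barrier in Hopf's boundary point lemma \cite[Lemma 3.4]{GT}, where the coefficient in the exponent is large; here it is small. The central part of the test function in \cite{DFN} has a piecewise linear logarithm with slopes in arithmetic progression, so it may be seen as a polygonal version of a Gaussian. The idea of letting the slope vary slowly until it becomes large is therefore already in that paper. Touching an upper solution from below is a standard argument (see \cite{BNV,LCW}), and the easy upper bound is obtained as in \cite{DFN}. What we add is the identity above and the short proof it allows.

Section 2 contains a compactness lemma on $H_\epsilon$, and Section 3 completes the proof of Theorem \ref{th-main}. In Section 4 we deduce Theorem \ref{th-spread} from the same barrier. This bypasses the nonlinear problem on a bounded interval studied in \cite[Theorem 1.3]{DFN}, which we neither use nor reprove.

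\section{On the damped quantity $H_\epsilon$}

From now on ${\bf (J)}$ is assumed. In this section and the next, $c\in\R$ is fixed. The lemma below is the argument of Dini's theorem, and it takes the place of \cite[Lemma 2.1]{DFN}.

\begin{lemma}\label{lem-H}
The following statements hold.
\begin{enumerate}
\item[{\rm (1)}] For each $\epsilon>0$, $H_\epsilon$ is continuous on $\R$ and $H_\epsilon(\nu)\to\infty$ as $|\nu|\to\infty$.
\item[{\rm (2)}] If $\lambda\in\R$ and $H>\lambda$ on $\R$, then $H_\epsilon>\lambda$ on $\R$ for some $\epsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Continuity follows by dominated convergence, since $e^{-\nu z-\epsilon z^2}\leq e^{\nu^2/(4\epsilon)}$. As $J(0)>0$, there are $\rho,\sigma>0$ such that $J(z)e^{-\epsilon z^2}\geq\sigma$ for $|z|\leq\rho$. Hence
\[
H_\epsilon(\nu)\geq2\sigma\,\frac{\sinh(\rho\nu)}{\nu}+c\nu\to\infty\quad\mbox{as }|\nu|\to\infty.
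\]

(2) By (1), the sets $\{\nu:H_\epsilon(\nu)\leq\lambda\}$ are compact. By monotone convergence, $H_\epsilon\uparrow H$ pointwise as $\epsilon\downarrow0$. So these sets are nested and have empty intersection, and one of them must be empty.
\end{proof}

\section{On the limit of $\lambda_p(\mathcal L^{J,c}_{(-l,l)})$}

\begin{lemma}\label{lem-psi}
Let $\lambda\in\R$ and suppose that $H>\lambda$ on $\R$. Then there are $\epsilon>0$ and $\kappa\in(0,1)$ such that $\psi(x):=e^{-\epsilon x^2}-\kappa$ satisfies
\begin{equation}\label{sub}
J*\psi+c\psi'>\lambda\psi\quad\mbox{on the interval }[-r,r]:=\{x:\psi(x)\geq0\}.
\end{equation}
\end{lemma}

\begin{proof}
Note that $\lambda<H(0)=1$. Take $\epsilon$ from Lemma \ref{lem-H}(2), and set
\[
g(x):=e^{-\epsilon x^2},\qquad h(x):=H_\epsilon(-2\epsilon x)>\lambda.
\]
With $\nu=-2\epsilon x$ we have $g(x-z)=e^{-\nu z-\epsilon z^2}g(x)$ and $g'(x)=\nu g(x)$. Therefore $J*g+cg'=hg$. Since $J*\kappa=\kappa$, it follows that
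\begin{equation}\label{identity}
J*\psi+c\psi'-\lambda\psi=(h-\lambda)g-(1-\lambda)\kappa\quad\mbox{in }\R.
\end{equation}
By Lemma \ref{lem-H}(1), $h$ is continuous and $h>1$ outside some interval $[-R,R]$. Choose $\kappa\in(0,1)$ so small that the right side of \eqref{identity} is positive on $[-R,R]$. Outside $[-R,R]$ it exceeds $(1-\lambda)(g-\kappa)=(1-\lambda)\psi$, so it is positive wherever $\psi\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
We prove \eqref{limit}. Write $\mathcal L_l:=\mathcal L^{J,c}_{(-l,l)}$.

\medskip
{\bf Step 1.} We show that $\lambda_p(\mathcal L_l)\leq\inf H$ for every $l>0$.

If $H(\nu)<\infty$, then $\phi(x)=e^{\nu x}$ satisfies $\mathcal L_l[\phi]\leq J*\phi+c\phi'=H(\nu)\phi$. So $\lambda_p(\mathcal L_l)\leq H(\nu)$ by \eqref{def}.

\medskip
{\bf Step 2.} We show that if $\lambda<\inf H$, then $\lambda_p(\mathcal L_l)\geq\lambda$ for all large $l$.

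Take $\psi$ and $r$ from Lemma \ref{lem-psi}, and let $l>r$. Suppose that $\phi\in X_{(-l,l)}$ and $\mathcal L_l[\phi]\leq\mu\phi$ in $(-l,l)$. The quotient $\psi/\phi$ is continuous on $[-r,r]$, positive inside and zero at the ends, so it has a positive maximum at some $x_0\in(-r,r)$. After multiplying $\phi$ by a positive constant, we may assume that this maximum is $1$. Extend $\phi$ by zero outside $(-l,l)$. Since $\psi<0$ outside $[-r,r]$, we then have
\[
\phi\geq\psi\mbox{ in }\R,\qquad\phi(x_0)=\psi(x_0)>0,\qquad\phi'(x_0)=\psi'(x_0)\mbox{ if }c\neq0.
\]
Together with \eqref{sub}, this gives
\[
\mu\phi(x_0)\geq\mathcal L_l[\phi](x_0)\geq J*\psi(x_0)+c\psi'(x_0)>\lambda\phi(x_0).
\]
Hence $\mu>\lambda$, and so $\lambda_p(\mathcal L_l)\geq\lambda$ by \eqref{def}. The two steps prove \eqref{limit}.
\end{proof}

\begin{remark}
(i) The infimum of $H$ is finite and attained. Indeed, $H=\sup_{\epsilon>0}H_\epsilon$ is lower semicontinuous and tends to $\infty$ as $|\nu|\to\infty$, by Lemma \ref{lem-H}(1).

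(ii) The proof also works in $\R^N$, with $c,\nu\in\R^N$, scalar products in place of products, and balls in place of intervals. The only change is in Lemma \ref{lem-H}(1), where one uses $\int_{|z|\leq\rho}e^{-\nu\cdot z}dz\geq\frac12\int_{|z|\leq\rho}(\nu\cdot z)^2dz$.
\end{remark}

\section{Spreading dynamics of \eqref{cau}}

\subsection{Basic bounds}
Assume ${\bf (f_{KPP})}$. We take as known the standard well-posedness and comparison theory for \eqref{cau}, in the following form. Viewed as an ODE in the space of bounded uniformly continuous functions, \eqref{cau} has a unique global solution $u$. It satisfies $0\leq u(t,x)\leq\bar u(t)$, where $\bar u'=f(\bar u)$ and $\bar u(0)=\|u_0\|_\infty$. Hence
\begin{equation}\label{upper}
0\leq u\leq M:=\max\{1,\|u_0\|_\infty\},\qquad\limsup_{t\to\infty}\,\sup_{x\in\R}u(t,x)\leq1.
\end{equation}

Fix $K>0$ such that $G(v):=f(v)+Kv$ is nondecreasing on $[0,M]$. Then $-Ku\leq f(u)\leq f'(0)u$, and the variation of constants formula yields
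\[
e^{-Kt}S(t)u_0\leq u(t,\cdot)\leq e^{f'(0)t}S(t)u_0,\qquad S(t)u_0:=e^{-dt}\sum_{n=0}^\infty\frac{(dt)^n}{n!}J^{*n}*u_0.
\]
Since $J>0$ near $0$, the first inequality shows that $u>0$ for $t>0$. If $A(\nu)<\infty$, choose $C_\nu$ with $u_0(x)\leq C_\nu e^{\nu x}$ in $\R$. Summing the series in the second inequality then gives
\begin{equation}\label{exp}
u(t,x)\leq C_\nu e^{\nu x+A(\nu)t}.
\end{equation}

\subsection{Proof of Theorem \ref{th-spread}}
For $c\in(c_*^-,c_*^+)$, consider the lower limit
\[
m(c):=\lim_{\theta\downarrow0}\ \inf\big\{u(t,x):\ t\geq1/\theta,\ |x/t-c|\leq\theta\big\}\in[0,M].
\]
This is a relaxed limit in the spirit of Barles and Perthame \cite{BP}.

\medskip
{\bf Step 1.} We show that $m(c)>0$.

By \eqref{speeds} and $A(0)=f'(0)>0$, we have $A(\nu)+c\nu>0$ for all $\nu\in\R$. This is the hypothesis of Lemma \ref{lem-psi} with $c/d$ in place of $c$ and $\lambda=1-f'(0)/d$. Let $\psi$ and $r$ be given by that lemma. Since \eqref{sub} is a strict inequality between continuous functions on a compact interval, there is $\eta>0$ such that
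\[
d\,(J*\psi-\psi)+s\psi'+(f'(0)-\eta)\psi>0\quad\mbox{on }[-r,r],\mbox{ whenever }|s-c|\leq\eta.
\]
Choose $\delta>0$ so small that $f(v)\geq(f'(0)-\eta)v$ for $0\leq v\leq\delta$, and $u(1,x)>\delta$ for $|x|\leq r+|c|+\eta$. For $|s-c|\leq\eta$, the function $w(t,x):=\delta\psi(x-st)$ then satisfies $w(1,\cdot)<u(1,\cdot)$ in $\R$, and
\begin{equation}\label{w}
w_t<d\,(J*w-w)+f(w)\quad\mbox{wherever }w\geq0.
\end{equation}

We claim that $w<u$ for all $t\geq1$. As $u>0$, this can fail only in the strip $|x-st|\leq r$. If it fails, there is therefore a first time $t_0>1$ and a point $x_0$ with $w(t_0,x_0)=u(t_0,x_0)>0$, and $w\leq u$ on $[1,t_0]\times\R$. At $(t_0,x_0)$ we obtain
\[
w_t\geq u_t=d\,(J*u-u)+f(u)\geq d\,(J*w-w)+f(w),
\]
contrary to \eqref{w}. Thus $u(t,st)>\delta\psi(0)$ for $t\geq1$ and $|s-c|\leq\eta$, and so $m(c)\geq\delta\psi(0)>0$.

\medskip
{\bf Step 2.} We show that $u\to1$ uniformly for $a_1t\leq x\leq b_1t$.

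Write $m=m(c)$, and choose $t_n\to\infty$ and $x_n$ with $x_n/t_n\to c$ and $u(t_n,x_n)\to m$. By the definition of $m$,
\[
\liminf_{n\to\infty}u(t_n-\tau,x_n-z)\geq m\quad\mbox{for each }\tau\geq0,\ z\in\R.
\]
Integrating $u_t+(d+K)u=d\,J*u+G(u)$ in time gives
\[
u(t_n,x_n)\geq\int_0^{t_n}e^{-(d+K)\tau}\big[d\,J*u+G(u)\big](t_n-\tau,x_n)\,d\tau.
\]
On $[0,M]$ the function $G$ is continuous, nonnegative and nondecreasing. Fatou's lemma, applied in $z$ and in $\tau$, therefore yields
\[
m\geq\frac{dm+G(m)}{d+K}=m+\frac{f(m)}{d+K}.
\]
So $f(m)\leq0$, and Step 1 forces $m\geq1$.

Now take any sequence $(t_n,x_n)$ with $t_n\to\infty$ and $a_1t_n\leq x_n\leq b_1t_n$. Along a subsequence, $x_n/t_n$ tends to some $c\in[a_1,b_1]\subset(c_*^-,c_*^+)$. Along that subsequence $u(t_n,x_n)\to1$, by $m(c)\geq1$ and \eqref{upper}. This proves the uniform convergence.

\medskip
{\bf Step 3.} We show that $u\to0$ uniformly in the two outer regions.

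This is the usual exponential estimate. If $a_2<c_*^-$, then \eqref{speeds} provides $\nu>0$ with $A(\nu)+a_2\nu<0$. By \eqref{exp},
\[
\sup_{x\leq a_2t}u(t,x)\leq C_\nu e^{(A(\nu)+a_2\nu)t}\to0\quad\mbox{as }t\to\infty.
\]
If $b_2>c_*^+$, there is $\nu<0$ with $A(\nu)+b_2\nu<0$, and \eqref{exp} gives in the same way
\[
\sup_{x\geq b_2t}u(t,x)\leq C_\nu e^{(A(\nu)+b_2\nu)t}\to0\quad\mbox{as }t\to\infty.
\]
Theorem \ref{th-spread} is proved. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AW} D. G. Aronson and H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, {\it Adv. Math.} 30 (1978), 33--76.

\bibitem{BP} G. Barles and B. Perthame, Discontinuous solutions of deterministic optimal stopping time problems, {\it RAIRO Mod\'el. Math. Anal. Num\'er.} 21 (1987), 557--579.

\bibitem{BNV} H. Berestycki, L. Nirenberg and S. R. S. Varadhan, The principal eigenvalue and maximum principle for second-order elliptic operators in general domains, {\it Comm. Pure Appl. Math.} 47 (1994), 47--92.

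\bibitem{CH} J. Coville and F. Hamel, On generalized principal eigenvalues of nonlocal operators with a drift, {\it Nonlinear Anal.} 193 (2020), 111569.

\bibitem{diek} O. Diekmann, Run for your life. A note on the asymptotic speed of propagation of an epidemic, {\it J. Differential Equations} 33 (1979), 58--73.

\bibitem{DFN} Y. Du, X. Fang and W. Ni, Asymptotic limit of the principal eigenvalue of asymmetric nonlocal diffusion operators and propagation dynamics, arXiv:2503.22062 (2025).

\bibitem{fisher} R. A. Fisher, The wave of advance of advantageous genes, {\it Ann. Eugenics} 7 (1937), 355--369.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{JZ} Z. Jin and T. Zhou, Spreading speeds for nonlocal Fisher-KPP equations with time-dependent asymmetric kernels, arXiv:2606.15226 (2026).

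\bibitem{kpp} A. N. Kolmogorov, I. G. Petrovski\u{\i} and N. S. Piskunov, \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique, {\it Bull. Univ. \'Etat Moscou, S\'er. Int. A} 1 (1937), 1--25.

\bibitem{LCW} F. Li, J. Coville and X. Wang, On eigenvalue problems arising from nonlocal diffusion models, {\it Discrete Contin. Dyn. Syst.} 37 (2017), 879--903.

\bibitem{LPL} F. Lutscher, E. Pachepsky and M. A. Lewis, The effect of dispersal patterns on stream populations, {\it SIAM J. Appl. Math.} 65 (2005), 1305--1327.

\bibitem{TZ} H. Tong and T. Zhou, Generalized principal eigenvalues for nonlocal operators with drift, arXiv:2611.06316 (2026).

\bibitem{wein} H. F. Weinberger, Long-time behavior of a class of biological models, {\it SIAM J. Math. Anal.} 13 (1982), 353--396.

\bibitem{WFLN} H. Wu, X. Fang, W.-T. Li and W. Ni, Principal spectral theory of time-periodic nonlocal advective cooperative systems and its applications, arXiv:2611.30262 (2026).

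\bibitem{xu} W.-B. Xu, W.-T. Li and S. Ruan, Spatial propagation in nonlocal dispersal Fisher-KPP equations, {\it J. Funct. Anal.} 280 (2021), 108957.

\end{thebibliography}

\end{document}
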